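\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On unions of Helson sets in non-Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Varopoulos, the union of two Helson sets in a locally compact Abelian group is a Helson set. We show that this does not extend to the Fourier algebras of non-Abelian groups. Every non-Abelian connected locally compact group, with the possible exception of $SU(2)$ and $SO(3)$, contains two Helson sets with constants arbitrarily close to $1$ whose union is not Helson. This covers $U(2)$, the Heisenberg group and the $ax+b$ group. We also give a criterion, valid in any locally compact group, for the union of two Helson sets to be Helson. It yields a compact group without open Abelian subgroups in which the union theorem holds.
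\end{abstract}

The union problems for Sidon sets and for Helson sets in Abelian groups were both solved in 1970. Drury \cite{Dr} proved that the union of two Sidon sets is Sidon, and Varopoulos \cite{Va} developed his convolution method into a proof for Helson sets. Other proofs, covering all locally compact Abelian groups, were given by Saeki \cite{Sa} and Herz \cite{He}. See \cite[Chapter 2]{GM} for this theory and \cite[Chapter 5]{Ru} for its background.

Drury's theorem has non-commutative versions. For Sidon sets of representations of a compact group the union theorem is due to Rider; a proof appears in Pisier's paper \cite{P1}. For subsets of a non-Abelian discrete group, Pisier \cite{P2} proved it in the operator space category, that is, for completely Sidon sets. We consider here the corresponding question for Varopoulos's theorem.

Let $G$ be a locally compact group with left regular representation $\lambda_G$. Eymard's Fourier algebra $A(G)$ consists of the coefficients $s\mapsto\langle\lambda_G(s)\xi,\eta\rangle$, normed by $\inf\|\xi\|\,\|\eta\|$. It is an ideal in the Banach algebra $B(G)$ of coefficients of all continuous unitary representations \cite{Ey}. A compact set $E\subset G$ is a \emph{Helson set} with constant $C$ if
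\begin{equation}\label{helson}
\forall\mu\in M(E)\qquad \|\mu\|\le C\,\|\lambda_G(\mu)\|.
\end{equation}
By duality, this means that for any $C'>C$ each $f\in C(E)$ extends to an element of $A(G)$ of norm at most $C'\|f\|_\infty$. For Abelian $G$ this is the classical notion. In general groups it was studied by Dunkl and Ramirez \cite{DR}, and more recently, together with its operator space variant, by Choi and Samei \cite{CS,Ch}. To our knowledge it has remained undecided whether the union of two such sets must be Helson.

We answer this negatively. In fact, by Theorem \ref{main}, the union theorem characterizes the Abelian groups among all connected groups other than $SU(2)$ and $SO(3)$. We do not settle the question for these two groups.

In \S\ref{s1} we state the theorem and reduce it to two kinds of Lie groups, each with a homomorphism onto $\R$. Our sets are graphs over a Kronecker subset of $\R$, so one-dimensional representations already make them Helson. The task is to choose a graph that is almost invisible to the representations which detect small translations along the commutator subgroup.

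In \S\ref{s2} we do this for $SU(2)\times\R$, where Schur's orthogonality relations suffice. In \S\ref{s3} we treat semidirect products $\R^n\rtimes\R$. There the Kronecker coordinate is not central, and an inductive construction is needed.

In \S\ref{s4} we determine what the convolution method requires in an arbitrary group, and obtain a necessary and sufficient condition for a union to be Helson. In \S\ref{s5} we use it to show that the picture is different for totally disconnected groups.

\section{Helson sets in connected groups}\label{s1}

\begin{thm}\label{main}
Let $G$ be a non-Abelian connected locally compact group, isomorphic to neither $SU(2)$ nor $SO(3)$. For any $\vp>0$ there are Cantor sets $E,F\subset G$ with $E\cap F=\{e\}$, both Helson with constant $1+\vp$, such that $E\cup F$ is not a Helson set.
\end{thm}

The proof is given at the end of this section. Two disjoint Helson sets always have a Helson union, since some element of $A(G)$ equals $1$ on the first and $0$ on the second. So the common point cannot be removed.

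\begin{cor}\label{lie}
Let $G$ be a Lie group whose Lie algebra $\mathfrak g$ is not isomorphic to $\mathfrak{su}(2)$. The Helson subsets of $G$ are stable under finite unions iff $\mathfrak g$ is Abelian.
\end{cor}

\begin{proof}
The identity component $G_0$ is open. Hence a compact set is Helson iff its finitely many traces on cosets of $G_0$ are translates of Helson subsets of $G_0$. Apply Varopoulos's theorem or Theorem \ref{main} to $G_0$.
\end{proof}

By a \emph{model group} we mean either $H=SU(2)\times\R$, or a semidirect product $H=V\rtimes\R$ with law
\[
(b,a)(b',a')=(b+e^{aD}b',\,a+a'),
\]
where $V$ is a Euclidean space and $D:V\to V$ is linear with $0<\|D\|\le1/4$. Any non-zero $D$ can be brought to this size by rescaling $\R$. Model groups are simply connected and amenable. We denote by $a:H\to\R$ the last coordinate, which is a homomorphism.

\begin{dfn}
A Cantor set $E$ in a model group is a \emph{Kronecker graph} if the functions $ce^{i\omega a}$ ($c\in\T$, $\omega\in\R$) are uniformly dense in $C(E,\T)$.
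\end{dfn}

The map $a$ is injective on a Kronecker graph. Translates and non-empty clopen subsets of Kronecker graphs are Kronecker graphs. Theorem \ref{main} rests on the following statement, whose two cases are proved in \S\ref{s2} and \S\ref{s3}.

\begin{thm}\label{model}
Every model group $H$ contains a Kronecker graph $E$, carrying a probability $\mu$ with support $E$, and a non-trivial one-parameter subgroup $(z(r))_{r\in\R}$ of $\ker a$, such that
\begin{equation}\label{cont}
\lim_{r\to0}\ \sup_{\|\varphi\|_{L_\infty(\mu)}\le1}
\big\|\big(1-\lambda_H(z(r))\big)\lambda_H(\varphi\mu)\big\|=0.
\end{equation}
\end{thm}

\begin{rem}[Failure of separation]
In an Abelian group, a Helson set can be separated from any disjoint compact set by a function whose norm is controlled by the Helson constant (see \cite{He}). In contrast, by \eqref{cont}, if $\phi_r\in A(H)$ equals $1$ on $E$ and $|\phi_r|\le1/2$ on $z(r)E$, then $\|\phi_r\|\to\infty$ as $r\to0$.
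\end{rem}

The next two lemmas carry Theorem \ref{model} over to general groups. A reduction of this kind to a short list of Lie groups was used by Lee, Ludwig, Samei and Spronk \cite{LLSS} in their work on weak amenability of $A(G)$.

\begin{lem}\label{alg}
A finite-dimensional real Lie algebra $\mathfrak g$ that is neither Abelian nor isomorphic to $\mathfrak{su}(2)$ contains the Lie algebra of a model group.
\end{lem}

\begin{proof}
We are done if there are an Abelian subalgebra $V$ and $X\in\mathfrak g$ with $0\ne[X,V]\subset V$. Assume there is no such pair.

Suppose the radical is not Abelian, and let $\mathfrak s$ be the last non-Abelian term of its derived series. The Abelian ideal $[\mathfrak s,\mathfrak s]$ must be central in $\mathfrak s$. Choose $X,Y\in\mathfrak s$ with $[X,Y]\ne0$. Then $X$ and $V={\rm span}(Y,[X,Y])$ contradict our assumption. Thus the radical is an Abelian ideal, hence central, and $\mathfrak g$ is reductive.

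A non-compact simple factor would contain a restricted root vector, giving $X,Y$ with $[X,Y]=Y\ne0$. So $\mathfrak g$ is the Lie algebra of a compact group. Take a maximal Abelian subalgebra $\mathfrak t$ and a root. The copy of $\mathfrak{su}(2)$ attached to this root commutes with the kernel of the root in $\mathfrak t$. Since $\mathfrak g\not\simeq\mathfrak{su}(2)$, we have $\dim\mathfrak t\ge2$ and this kernel is non-zero. Hence $\mathfrak g$ contains $\mathfrak{su}(2)\oplus\R$.
\end{proof}

We use Iwasawa's splitting theorem in the following form (see \cite{Iw,HM}). If $G$ is connected and locally compact, every neighborhood of $e$ contains a compact normal subgroup $N$ for which there are a simply connected Lie group $L$ and a continuous homomorphism $j:L\to G$, such that $(n,l)\mapsto nj(l)$ is an open homomorphism $N\times L\to G$ with discrete kernel. In particular $G/N$ is a Lie group, and $L\to G/N$ is a local isomorphism.

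\begin{lem}\label{transfer}
Let $G$ and $\vp$ be as in Theorem \ref{main}. There are a model group $H$, a continuous homomorphism $\iota:H\to G$ and an open neighborhood $U$ of $e$ in $H$ on which $\iota$ is injective, such that:
\begin{itemize}
\item[\rm(i)] If $E\subset U$ is a Kronecker graph, then $\iota(E)$ is Helson with constant $1+\vp$.
\item[\rm(ii)] $\|\lambda_G(\iota_*\nu)\|\le\|\lambda_H(\nu)\|$ for all $\nu\in M(H)$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the subgroups $N$ given by the splitting theorem. When $N$ is small enough, $G/N$ is non-Abelian. We claim that it is also different from $SU(2)$ and $SO(3)$. Otherwise there are arbitrarily small $N$ with one of these quotients; fix one, say $N_0$. Since $G/N_0$ has no small subgroups, the sufficiently small ones lie in $N_0$. For these, $N_0/N$ is a proper closed normal subgroup of $G/N$, so it has at most two elements. It follows that $|N_0|\le2$. Then the small $N$ are trivial, contrary to the hypothesis on $G$.

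Fix a small $N$, with quotient map $q:G\to G/N$. By Lemma \ref{alg} there is a homomorphism with injective differential from a model group $H$ to $L$. Let $\iota$ be its composition with $j$. Since $H$ is amenable, Hulanicki's theorem (see \cite{Pa}) says that $\lambda_G\circ\iota$ is weakly contained in $\lambda_H$. This is (ii) for $\nu\in L_1(H)$, and convolution with an approximate unit gives the general case.

Let $\mathfrak m$ be a linear complement to the range of the differential of $q\iota$. By the inverse function theorem there are relatively compact open neighborhoods $U_0$ of $e$ in $H$ and $W$ of $0$ in $\mathfrak m$ such that $(h,Y)\mapsto q\iota(h)\exp Y$ is a homeomorphism from $U_0^2\times W$ onto an open subset of $G/N$. When $q(x)=q\iota(h)\exp Y$ with $(h,Y)\in U_0^2\times W$, put $\tilde a(x)=a(h)$. The set $O=q^{-1}(q\iota(U_0)\exp W)$ has Haar measure $0<|O|<\infty$, and
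\[
\tilde a(\iota(h)x)=a(h)+\tilde a(x)\qquad(h\in U_0,\ x\in O).
\]
Hence the unit vectors $\xi_\omega=|O|^{-1/2}1_Oe^{-i\omega\tilde a}$ satisfy, for $h\in U_0$,
\[
\langle\lambda_G(\iota(h))\xi_\omega,\xi_\omega\rangle=e^{i\omega a(h)}\psi(h),
\qquad\text{where }\psi(h)=|O\cap\iota(h)^{-1}O|/|O|.
\]
The function $\psi$ is continuous and $\psi(e)=1$. Let $U=\{h\in U_0\mid\psi(h)>(1+\vp)^{-1}\}$. If $E\subset U$ is a Kronecker graph and $\sigma\in M(E)$, then
\[
\|\lambda_G(\iota_*\sigma)\|\ge\sup_\omega\Big|\int e^{i\omega a}\psi\,d\sigma\Big|
=\int\psi\,d|\sigma|\ge(1+\vp)^{-1}\|\sigma\|.
\]
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H,\iota,U$ from Lemma \ref{transfer} and $E,\mu,z$ from Theorem \ref{model}. Property \eqref{cont} is preserved if we translate $\mu$ on the right, or restrict it to a clopen set and normalize. So we may assume $e\in E\subset U$.

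Using a strictly decreasing basis of clopen neighborhoods of $e$ in $E$, write $E\setminus\{e\}$ as a disjoint union of non-empty clopen sets $E_1,E_2,\dots$ that converge to $e$. Let $\mu_j$ be the normalized restriction of $\mu$ to $E_j$. By \eqref{cont} we can choose $z_j=z(r_j)\ne e$ with $z_j\to e$ and $z_jE_j\subset U$, such that
\[
\nu_j=\mu_j-\delta_{z_j}*\mu_j\qquad\text{satisfies}\qquad\|\lambda_H(\nu_j)\|\le1/j.
\]
Put $F=\{e\}\cup\bigcup_jz_jE_j$. The map $E\to F$ that fixes $e$ and sends $x\in E_j$ to $z_jx$ is continuous, onto, and preserves $a$. As $a$ is injective on $E$, this map is a homeomorphism, $F$ is a Kronecker graph, and $E\cap F=\{e\}$.

By Lemma \ref{transfer}, $\iota(E)$ and $\iota(F)$ are Helson with constant $1+\vp$. Their union carries the measures $\iota_*\nu_j$, which have norm $2$, while $\|\lambda_G(\iota_*\nu_j)\|\le1/j$. So \eqref{helson} fails for the union.
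\end{proof}

\begin{rem}[The two remaining groups]
Every proper subalgebra of $\mathfrak{su}(2)$ is Abelian, so no model group immerses in $SU(2)$ or $SO(3)$. We do not know whether the union theorem holds in these two groups.
\end{rem}

\section{The group $SU(2)\times\R$}\label{s2}

We start with a standard fact, which will also be used in \S\ref{s3}.

\begin{lem}\label{cantor}
Let $m$ be a non-atomic probability on a compact metric space $X$, and let $\Omega$ be a Cantor set. There are a non-atomic probability $\P$ with support $\Omega$ and a continuous map $\beta:\Omega\to X$ whose law under $\P$ is $m$.
\end{lem}

\begin{proof}
Take a continuous map from a Cantor set onto $X$, and lift $m$ by the Hahn--Banach theorem. The lifted probability has no atoms, so its support is again a Cantor set, which we identify with $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model} for $H=SU(2)\times\R$]
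By \cite[Theorem 5.2.2]{Ru} there is a Cantor set $\Omega\subset\R$ that is a Kronecker set: the exponentials $t\mapsto e^{i\omega t}$ are dense in $C(\Omega,\T)$. Apply Lemma \ref{cantor} to the Haar probability of $SU(2)$. Let
\[
E=\{(\beta(t),t)\mid t\in\Omega\},
\]
and let $\mu$ be the image of $\P$ on $E$. Clearly $E$ is a Kronecker graph. Put $z(r)=({\rm diag}(e^{ir},e^{-ir}),0)$.

The representation $\lambda_H$ is a direct integral of multiples of the representations $\rho(g,t)=e^{i\omega t}\pi_d(g)$, where $\pi_d$ is irreducible of dimension $d$. For $|\varphi|\le1$ and unit vectors $\xi,\eta$, Schur's orthogonality relations give
\begin{equation}\label{schur}
|\langle\rho(\varphi\mu)\xi,\eta\rangle|
\le\int_{SU(2)}|\langle\pi_d(g)\xi,\eta\rangle|\,dg\le d^{-1/2}.
\end{equation}
The eigenvalues of $\rho(z(r))$ have the form $e^{ikr}$ with $|k|<d$, so
\[
\|1-\rho(z(r))\|\le\min(2,d|r|)\le(2d|r|)^{1/2}.
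\]
Therefore the supremum in \eqref{cont} is at most $(2|r|)^{1/2}$.
\end{proof}

\begin{rem}
Choi and Samei \cite{CS} asked for a Helson set not covered by finitely many cosets of closed Abelian subgroups. The sets constructed in \cite{Ch} provide examples in large compact groups. The set $E$ above, which projects onto $SU(2)$, is an example in a Lie group.
\end{rem}

\section{Semidirect products}\label{s3}

Let now $H=V\rtimes\R$. Choose a unit vector $v$ with $Dv\ne0$, and put $z(r)=(rDv,0)$. By Lemma \ref{cantor} we can fix a Cantor set $\Omega$, a non-atomic probability $\P$ with support $\Omega$, and a continuous map $\beta:\Omega\to V$ uniformly distributed on the unit ball. Our measure will be the law $\mu_\alpha$ of $(\beta,\alpha)$, for a suitable continuous $\alpha:\Omega\to[0,1]$.

We first define the quantity that replaces the integral in \eqref{schur}. For $\theta\in V$ and $|t|\le1$, let
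\[
\gamma_\theta(t)=\int_0^te^{-sD^*}\theta\,ds.
\]
Since $\|e^{-sD^*}-1\|\le e^{1/4}-1<1/2$ for $|s|\le1$, we have
\begin{equation}\label{bilip}
\tfrac12|\theta|\,|t-t'|\le|\gamma_\theta(t)-\gamma_\theta(t')|\le\tfrac32|\theta|\,|t-t'|.
\end{equation}
Let $w(t)=(1-|t|)_+$. On $L_2(\R)$, let $M_{\theta,b}$ be the operator of multiplication by $w(t)e^{i\langle\gamma_\theta(t),b\rangle}$, and let $U_s\xi=\xi(\cdot-s)$. We set
\[
N_\theta(\alpha)=\sup_{\|\xi\|_2,\|\eta\|_2\le1}
\E\,|\langle M_{\theta,\beta}U_\alpha\xi,\eta\rangle|\le1.
\]

\begin{lem}\label{reduce}
If $|\varphi|\le1$, then
\[
\big\|\big(1-\lambda_H(z(r))\big)\lambda_H(\varphi\mu_\alpha)\big\|
\le2\sqrt6\,\sup_{\theta\in V}N_\theta(\alpha)\min(1,|r|\,|\theta|).
\]
In particular, $\mu_\alpha$ satisfies \eqref{cont} if $N_\theta(\alpha)\to0$ as $|\theta|\to\infty$.
\end{lem}

\begin{proof}
Write the points of $H$ as $(e^{tD}y,t)$. Left translation by $(b,a)^{-1}$ sends $(y,t)$ to $(y-e^{-tD}b,t-a)$, and $dy\,dt$ is a left Haar measure. The Fourier transform in $y$ thus decomposes $\lambda_H$ into the representations
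\[
(\pi_\chi(b,a)\xi)(t)=e^{i\langle e^{-tD^*}\chi,\,b\rangle}\xi(t-a)
\qquad(\chi\in V,\ \xi\in L_2(\R)).
\]
It suffices to prove the estimate for each $\pi_\chi$.

Fix unit vectors $\xi,\eta$ and put $\eta'=(1-\pi_\chi(z(r)))^*\eta$. For $k\in\mathbb Z$ let
\[
\theta_k=-D^*e^{-kD^*}\chi,\qquad
\xi_k=U_{-k}(1_{[k-2,k+1]}\xi),\qquad
\eta_k=U_{-k}(1_{[k-1,k+1]}\eta').
\]
For $|t|\le1$ we have $e^{-(k+t)D^*}\chi=e^{-kD^*}\chi+\gamma_{\theta_k}(t)$. Since $\sum_kw(t-k)=1$, it follows that for $a\in[0,1]$
\begin{equation}\label{windows}
|\langle\pi_\chi(b,a)\xi,\eta'\rangle|
\le\sum\nolimits_k|\langle M_{\theta_k,b}U_a\xi_k,\eta_k\rangle|.
\end{equation}
At the point $k+t$, the operator $\pi_\chi(z(r))$ multiplies by $\exp(-ir\langle e^{-tD^*}\theta_k,v\rangle)$. Hence
\[
\|\eta_k\|_2\le2\min(1,|r|\,|\theta_k|)\,\|1_{[k-1,k+1]}\eta\|_2.
\]
Integrate \eqref{windows} against $\mu_\alpha$. Since $\sum\|\xi_k\|_2^2=3$ and $\sum\|1_{[k-1,k+1]}\eta\|_2^2=2$, the Cauchy--Schwarz inequality gives the result.
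\end{proof}

We need to perturb $\alpha$ while controlling $N_\theta(\alpha)$. The map $s\mapsto U_s$ is not norm continuous. However, on a vector localized in frequency a small translation acts almost as a scalar of modulus $1$, and the absolute value in the definition of $N_\theta$ removes such scalars.

\begin{lem}\label{perturb}
If $\|\alpha-\alpha'\|_\infty\le\delta$, then
\[
N_\theta(\alpha')\le N_\theta(\alpha)+3(1+|\theta|)\,\delta^{1/3}.
\]
\end{lem}

\begin{proof}
We may assume $\delta>0$. Let $h=\delta^{1/3}$ and $\kappa=h^{-1/2}1_{[0,h]}$. Given unit vectors $\xi,\eta$, put
\[
\xi_\omega=(2\pi)^{-1/2}\int\kappa(s)e^{-i\omega s}U_s\xi\,ds\qquad(\omega\in\R),
\]
and define $\eta_\omega$ in the same way. Plancherel's theorem for Hilbert space valued functions gives $\int\|\xi_\omega\|_2^2\,d\omega=\int\|\eta_\omega\|_2^2\,d\omega=1$. It also gives, for any bounded operator $T$ and any $u\in\R$,
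\begin{align}
\int\langle T\xi_\omega,\eta_\omega\rangle\,d\omega
&=\frac1h\int_0^h\langle U_s^*TU_s\xi,\eta\rangle\,ds,\label{pl1}\\
\int\|e^{-i\omega u}U_u\xi_\omega-\xi_\omega\|_2^2\,d\omega
&=\|U_u\kappa-\kappa\|_2^2\le2|u|/h.\label{pl2}
\end{align}
Consider
\[
Q(b,a)=\int|\langle M_{\theta,b}U_a\xi_\omega,\eta_\omega\rangle|\,d\omega.
\]
By \eqref{bilip}, when $|b|\le1$ the function defining $M_{\theta,b}$ is Lipschitz with constant $L=1+\frac32|\theta|$. Thus $\|U_s^*M_{\theta,b}U_s-M_{\theta,b}\|\le Lh$ for $0\le s\le h$, and \eqref{pl1} with $T=M_{\theta,b}U_a$ yields
\[
|\langle M_{\theta,b}U_a\xi,\eta\rangle|\le Q(b,a)+Lh.
\]
By \eqref{pl2} and Cauchy--Schwarz, $|Q(b,a+u)-Q(b,a)|\le(2|u|/h)^{1/2}$. Finally,
\[
\E\,Q(\beta,\alpha)\le N_\theta(\alpha)\int\|\xi_\omega\|_2\|\eta_\omega\|_2\,d\omega\le N_\theta(\alpha).
\]
Together these give
\[
N_\theta(\alpha')\le N_\theta(\alpha)+(2\delta/h)^{1/2}+Lh
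=N_\theta(\alpha)+(\sqrt2+L)\delta^{1/3}.\qedhere
\]
\end{proof}

Large values of $\theta$ are handled by the next lemma. For a finite Borel partition $\cP$ of $\Omega$, put
\[
\Delta_\cP(R)=\sum_{C\in\cP}\ \sup_{|y|\ge R}\big|\E\,1_Ce^{i\langle y,\beta\rangle}\big|.
\]
The law of $\beta$ is absolutely continuous, so $\Delta_\cP(R)\to0$ as $R\to\infty$ by the Riemann--Lebesgue lemma.

\begin{lem}\label{decay}
If $\alpha$ is constant on each set of $\cP$, then for any $\ell>0$
\[
N_\theta(\alpha)^2\le\sup_{x\in\R}\P(|\alpha-x|\le\ell)+\Delta_\cP(\ell|\theta|/2).
\]
\end{lem}

\begin{proof}
Let $\xi,\eta$ be unit vectors, and let $a_C$ be the value of $\alpha$ on $C$. The functions $u_C=w\,(U_{a_C}\xi)\,\overline\eta$ satisfy $\|u_C\|_1\le1$, and
\[
\E\,|\langle M_{\theta,\beta}U_\alpha\xi,\eta\rangle|^2
=\sum_{C\in\cP}\iint u_C(t)\overline{u_C(t')}\;
\E\big(1_Ce^{i\langle\gamma_\theta(t)-\gamma_\theta(t'),\beta\rangle}\big)\,dt\,dt'.
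\]
By \eqref{bilip}, the region $|t-t'|>\ell$ contributes at most $\Delta_\cP(\ell|\theta|/2)$. On the remaining region we use
\[
2|u_C(t)u_C(t')|\le|\xi(t-a_C)|^2|\eta(t')|^2+|\xi(t'-a_C)|^2|\eta(t)|^2.
\]
By symmetry, its contribution is at most
\begin{multline*}
\sum_C\P(C)\iint_{|t-t'|\le\ell}|\xi(t-a_C)|^2|\eta(t')|^2\,dt\,dt'\\
=\iint|\xi(s)|^2|\eta(t')|^2\,\P(|s+\alpha-t'|\le\ell)\,ds\,dt'
\le\sup_x\P(|\alpha-x|\le\ell).
\end{multline*}
The Cauchy--Schwarz inequality on $\Omega$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model} for $H=V\rtimes\R$]
Let $(\cP_k)_{k\ge1}$ be a refining sequence of partitions of $\Omega$ into non-empty clopen sets, with mesh tending to $0$. Since $\P$ has no atoms, $p_k=\max_{C\in\cP_k}\P(C)\to0$.

We construct functions $\alpha_k:\Omega\to(0,1)$, constant on each set of $\cP_k$, whose values on these sets are linearly independent over $\mathbb Q$. Start with any such $\alpha_1$, and put $R_0=0$, $\delta_0=1$. Given $\alpha_k$, we choose four positive numbers in the following order.
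\begin{itemize}
\item[(a)] Choose $\ell_k$ so that distinct values of $\alpha_k$ differ by more than $4\ell_k$.
\item[(b)] Choose $R_k\ge R_{k-1}+1$ so that $\Delta_{\cP_{k+1}}(\ell_kR_k/2)\le p_k$.
\item[(c)] Choose $W_k$ so that every $\cP_k$-measurable $f:\Omega\to\T$ satisfies $\|f-e^{i\omega\alpha_k}\|_\infty<1/k$ for some $|\omega|\le W_k$. This is possible by Kronecker's theorem and the compactness of $\T^{\cP_k}$.
\item[(d)] Choose $\delta_k\le\min(\ell_k,\delta_{k-1}/2)$ with $W_k\delta_k\le1/k$ and $3(1+R_k)\delta_k^{1/3}\le1/k$.
\end{itemize}
Then take $\alpha_{k+1}$ of the required form with $\|\alpha_{k+1}-\alpha_k\|_\infty\le\delta_k/2$. Note that (b) involves the partition $\cP_{k+1}$ but not the function $\alpha_{k+1}$.

The sequence converges uniformly to a continuous $\alpha:\Omega\to[0,1]$, and $\|\alpha-\alpha_k\|_\infty\le\delta_k$. By (c) and (d), the functions $e^{i\omega\alpha}$ are dense in $C(\Omega,\T)$. Hence $\alpha$ is injective and
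\[
E=\{(\beta(x),\alpha(x))\mid x\in\Omega\}
\]
is a Kronecker graph. It is the support of $\mu_\alpha$.

By Lemma \ref{reduce}, it remains to show that $N_\theta(\alpha)\to0$. Let $R_k\le|\theta|\le R_{k+1}$. For any $x\in\R$, the event $|\alpha_{k+1}-x|\le\ell_k$ implies $|\alpha_k-x|\le2\ell_k$, so by (a) it has probability at most $p_k$. Lemma \ref{decay} and (b) give $N_\theta(\alpha_{k+1})^2\le2p_k$. Lemma \ref{perturb} and (d), at step $k+1$, then give
\[
N_\theta(\alpha)\le(2p_k)^{1/2}+\frac1{k+1},
\]
which tends to $0$.
\end{proof}

\section{A criterion for the union to be Helson}\label{s4}

In this section $G$ is any locally compact group and $\lambda=\lambda_G$. In the Abelian proofs, characters serve to distinguish the points of one set from those of the other, on average. The following result shows that nothing else is needed from them.

\begin{thm}\label{crit}
For Helson sets $E,F\subset G$ the following are equivalent.
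\begin{itemize}
\item[\rm(i)] $E\cup F$ is a Helson set.
\item[\rm(ii)] There are $K\ge1$ and $c<1$ with the following property. For each compact $F'\subset F\setminus E$ there is a finite sum
\[
k(t,s)=\sum\nolimits_l f_l(t)g_l(s),\qquad f_l\in C(E),\ g_l\in B(G),\quad
\sum\nolimits_l\|f_l\|_\infty\|g_l\|_{B(G)}\le K,
\]
such that $k(t,t)=1$ for $t\in E$ and $|k|\le c$ on $E\times F'$.
\end{itemize}
\end{thm}

The proof uses a tensor decomposition that Pisier \cite[\S1]{P1} established for subGaussian systems as an abstract form of Drury's argument. We also follow \cite{P1} in replacing characters by a bounded auxiliary family. Only the case of independent signs is needed, and there Riesz products give the decomposition directly.

\begin{lem}\label{dec}
Let $x,y$ be independent and uniform on $\{-1,1\}^J$. For $0<\delta\le1$ and $u\in\mathbb C^J$ with $\max|u_j|\le1$, we can write
\[
\sum\nolimits_ju_jx_jy_j=T_u(x,y)+S_u(x,y),
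\]
where $\E|T_u|\le4/\delta$ and $|\E\,S_u(x,y)f(x)g(y)|\le2\delta\|f\|_2\|g\|_2$ for all $f,g$.
\end{lem}

\begin{proof}
For real $u$, take $T_u=\delta^{-1}\big(\prod_j(1+\delta u_jx_jy_j)-1\big)$. The product is a probability density, so $\E|T_u|\le2/\delta$. The kernel $S_u$ is diagonal in the Walsh basis, with entries of modulus at most $\delta$. For complex $u$, treat the real and imaginary parts separately.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If (i) holds, take $k(t,s)=g(s)$, where $g\in A(G)$ equals $1$ on $E$ and $0$ on $F'$.

Assume (ii). Let $C>1$ exceed the Helson constants of $E$ and $F$, and put $\vp=1/(8C^3)$. Replacing $k$ and $K$ by a fixed power, we may assume $c\le\vp$. We may also assume $\|f_l\|_\infty\le1$ and $\sum\|g_l\|\le K$. Put $\delta=\vp/(2K)$ and $M=4KC^2/\delta$.

Write $\sigma\in M(E\cup F)$ as $\mu+\nu$, with $\mu$ carried by $E$ and $\nu$ by $F\setminus E$. To prove \eqref{helson} we may assume, by regularity, that $\nu$ is supported in a compact set $F'\subset F\setminus E$. Let $k$ be the corresponding kernel. Since $F$ is Helson,
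\begin{equation}\label{nu}
\|\nu\|\le C\|\lambda(\nu)\|\le C\|\lambda(\sigma)\|+C\|\mu\|.
\end{equation}
It is thus enough to bound $\|\mu\|$.

Fix $\tau>0$. By the regularity of $\mu$ and the continuity of $k$, there are disjoint compact sets $E_1,\dots,E_J\subset E$ and points $t_j\in E_j$ such that
\[
\sum\nolimits_j|\mu(E_j)|\ge\|\mu\|-\tau,\qquad |k(t_j,s)-1|\le\tau\quad(s\in E_j).
\]
In particular $|\mu|(E\setminus\bigcup E_j)\le\tau$. Choose $\zeta_j\in\T$ with $\zeta_j\mu(E_j)=|\mu(E_j)|$.

For each $x\in\{-1,1\}^J$, choose $\phi_x\in A(G)$ of norm at most $C$ that equals $x_j$ on $E_j$ for every $j$. Put $h_j=\E\,x_j\phi_x$. Then $h_j=\delta_{ij}$ on $E_i$, and Bessel's inequality gives $\sum_j|h_j(s)|^2\le C^2$ for every $s\in G$. By Lemma \ref{dec}, the function $\Psi_u=\E\,T_u(x,y)\phi_x\phi_y$ satisfies
\[
\|\Psi_u\|_{A(G)}\le4C^2/\delta,\qquad
\Big\|\Psi_u-\sum\nolimits_ju_jh_j^2\Big\|_\infty\le2\delta C^2.
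\]
Let $u^l=(\zeta_jf_l(t_j))_j$ and $\phi=\sum_lg_l\Psi_{u^l}$. Then $\|\phi\|_{A(G)}\le M$, and
\[
\Big|\phi(s)-\sum\nolimits_j\zeta_jk(t_j,s)h_j(s)^2\Big|\le2\delta KC^2=\vp C^2
\qquad(s\in G).
\]
Consequently $|\phi-\zeta_j|\le\tau+\vp C^2$ on $E_j$, and $|\phi|\le2\vp C^2$ on $F'$. Also $|\phi|\le M$ everywhere. Therefore
\[
M\|\lambda(\sigma)\|\ge\Big|\int\phi\,d\sigma\Big|
\ge(1-\tau-\vp C^2)\|\mu\|-(M+1)\tau-2\vp C^2\|\nu\|.
\]
Letting $\tau\to0$ and using \eqref{nu}, we obtain $\frac58\|\mu\|\le(M+\frac14)\|\lambda(\sigma)\|$. This proves (i).
\end{proof}

\begin{rem}[The Abelian case]
If $G$ is Abelian, take a normalized continuous positive definite function that vanishes on $E^{-1}F'$. Approximate it on this compact set by a convex combination $p$ of characters. Then $k(t,s)=p(t^{-1}s)$ satisfies (ii) with $K=1$ and $c=1/2$, and we recover Varopoulos's theorem.
\end{rem}

\section{A profinite example}\label{s5}

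In view of Corollary \ref{lie}, one might expect the union theorem to require an open Abelian subgroup. This is not so.

\begin{cor}
There is a compact metrizable group with no open Abelian subgroup in which the union of any two Helson sets is Helson.
\end{cor}

\begin{proof}
Let $\F_2$ be the field with two elements. Equip $G=\F_2^{\N}\times\F_2^{\N\times\N}$ with the product topology and the law
\[
(x,y)(x',y')=(x+x',\ y+y'+x\otimes x').
\]
The elements $(e_i,0)$ and $(e_{i+1},0)$ do not commute, and they tend to the identity as $i\to\infty$. So no open subgroup is Abelian.

For finitely supported $u,v\in\F_2^\N$, the formula
\[
\rho_{u,v}(x,y)=\begin{pmatrix}1&\sum u_ix_i&\sum u_iv_jy_{ij}\\0&1&\sum v_jx_j\\0&0&1\end{pmatrix}
\]
defines a continuous homomorphism into the unitriangular group $\Gamma$, which has order $8$. Let $E,F'$ be disjoint compact sets. There is an $m$ such that every element of $E^{-1}F'$ has a non-zero coordinate $x_i$ or $y_{ij}$ with indices at most $m$. Take $u,v$ independent and uniform in $\F_2^m$, and put
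\[
k(t,s)=\P\big(\rho_{u,v}(t)=\rho_{u,v}(s)\big)
=\E\sum_{\gamma\in\Gamma}1_{\{\rho_{u,v}=\gamma\}}(t)\,1_{\{\rho_{u,v}=\gamma\}}(s).
\]
Then $k(t,t)=1$. A non-zero linear or bilinear form over $\F_2$ takes the value $1$ with probability at least $1/4$, so $0\le k\le3/4$ on $E\times F'$. The indicator of a coset of an open subgroup has norm $1$ in $B(G)$. Thus Theorem \ref{crit}(ii) holds with $K=8$ and $c=3/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} Y. Choi, Realization of compact spaces as cb-Helson sets, \emph{Ann. Funct. Anal.} 7 (2016); arXiv:1504.03597.

\bibitem{CS} Y. Choi and E. Samei, Quotients of Fourier algebras, and representations which are not completely bounded, \emph{Proc. Amer. Math. Soc.} 141 (2013), 2379--2388.

\bibitem{Dr} S. W. Drury, Sur les ensembles de Sidon, \emph{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 162--163.

\bibitem{DR} C. F. Dunkl and D. E. Ramirez, Helson sets in compact and locally compact groups, \emph{Michigan Math. J.} 19 (1972), 65--69.

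\bibitem{Ey} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, \emph{Bull. Soc. Math. France} 92 (1964), 181--236.

\bibitem{GM} C. C. Graham and O. C. McGehee, \emph{Essays in Commutative Harmonic Analysis}, Springer, 1979.

\bibitem{He} C. Herz, Drury's lemma and Helson sets, \emph{Studia Math.} 42 (1972), 205--219.

\bibitem{HM} K. H. Hofmann and S. A. Morris, Iwasawa's local splitting theorem for pro-Lie groups, \emph{Forum Math.} 20 (2008), 607--629.

\bibitem{Iw} K. Iwasawa, On some types of topological groups, \emph{Ann. of Math.} 50 (1949), 507--558.

\bibitem{LLSS} H. H. Lee, J. Ludwig, E. Samei and N. Spronk, Weak amenability of Fourier algebras and local synthesis of the anti-diagonal, \emph{Adv. Math.} 292 (2016), 11--41.

\bibitem{Pa} A. L. T. Paterson, \emph{Amenability}, Amer. Math. Soc., 1988.

\bibitem{P1} G. Pisier, On uniformly bounded orthonormal Sidon systems, \emph{Math. Res. Lett.} 24 (2017), 893--932.

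\bibitem{P2} G. Pisier, Completely Sidon sets in $C^*$-algebras, \emph{Monatsh. Math.} 187 (2018), 357--374.

\bibitem{Ru} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{Sa} S. Saeki, On the union of two Helson sets, \emph{J. Math. Soc. Japan} 23 (1971), 636--648.

\bibitem{Va} N. Th. Varopoulos, Groups of continuous functions in harmonic analysis, \emph{Acta Math.} 125 (1970), 109--154.

\end{thebibliography}
\end{document}
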